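\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\abs}[1]{\left|#1\right|}
\DeclareMathOperator{\len}{len}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title{Margulis measures on open surfaces without coding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ben Ovadia and DeWitt proved that a uniform Anosov diffeomorphism of a complete surface has a system of Margulis measures whenever its periodic points are dense. We give a short proof of their theorem that uses no symbolic dynamics. The measures are limits of weighted counts of intersections with the preimages of a single stable arc.
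\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The unstable leaves of a transitive Anosov diffeomorphism of a closed manifold carry measures that are preserved by stable holonomy and that the dynamics multiplies by a constant. They are named after Margulis, who constructed them for Anosov flows \cite{Mar70}. Ben Ovadia and DeWitt \cite{BD24} showed that such measures also exist on open surfaces, provided that the geometry is uniform and the periodic points are dense. Their proof passes through the theory of countable Markov shifts.

In this paper we prove the same theorem by a direct argument on the surface. Apart from the stable and unstable foliations, which appear in the statement, we need only a limit along an ultrafilter and the Riesz representation theorem. We first recall the setting.

\subsection{Uniform Anosov Diffeomorphisms}

Surfaces are connected and have no boundary.

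\begin{definition}\label{def:anosov}
A $C^1$ diffeomorphism $f$ of a Riemannian surface $M$ is \emph{Anosov} if $TM$ is the direct sum of two continuous $df$-invariant line fields $E^s$ and $E^u$ and, for some $C,\lambda>0$,
\[
\|d_xf^n|_{E^s}\|\le Ce^{-\lambda n}\quad\text{and}\quad \|d_xf^{-n}|_{E^u}\|\le Ce^{-\lambda n}\qquad (x\in M,\ n\ge 0).
\]
\end{definition}

Such a map is \emph{uniform} in the sense of \cite[Def.~1.3]{BD24} when it meets three further requirements. First, $M$ and all stable and unstable leaves are complete. Second, the restrictions of $df$ to $E^s$ and $E^u$ are uniformly continuous, with norms bounded away from $0$ and $\infty$. Third, $M$ has charts of a fixed size with uniformly bounded transition maps, and the two line fields are uniformly continuous and uniformly transverse.

\subsection{Main Result}

A leaf always carries its own topology as a one-dimensional manifold. In particular, a Radon measure on a leaf is finite on compact arcs. A leaf $W$ is \emph{periodic} if $f^k(W)=W$ for some $k\ge1$.

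\begin{thm}[{Ben Ovadia--DeWitt \cite[Thm.~1.5]{BD24}}]\label{thm:main}
Let $f$ be a $C^1$ uniform Anosov diffeomorphism of a complete Riemannian surface $M$ whose periodic points are dense. Then there are a number $h>0$ and a Radon measure on every unstable leaf with the following properties, where $\mu^u_x$ denotes the measure on the leaf $W^u(x)$.
\begin{enumerate}
\item Every nonempty open subset of an unstable leaf has positive measure.
\item Stable holonomies preserve the measures.
\item For every $x\in M$, we have $\mu^u_x\circ f^{-1}=e^{-h}\mu^u_{f(x)}$.
\item Every ray in a periodic unstable leaf has infinite measure.
\end{enumerate}
\end{thm}

The proof gives somewhat more. Once the two foliations are given, the only parts of uniformity that we use are the upper bound on $df|_{E^u}$ and the completeness of unstable leaves. The exact requirements are listed in Subsection~\ref{subsec:basic}.

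\subsection{Motivation and Earlier Work}

Anosov maps of possibly open surfaces arise on the boundary leaves of invariant laminations in the work of Rodriguez Hertz, Rodriguez Hertz, and Ures on partial hyperbolicity in dimension three \cite{RRU08}. This led to the question of whether such a surface has to be a torus \cite[Question~3.13]{CRRU18}, and Theorem~\ref{thm:main} was proved as a tool for that question. Ures and Yu \cite{UY26} have since given a positive answer for surfaces of finite type, by a topological argument that does not involve measures. We do not address the question here.

The proof of Theorem~\ref{thm:main} in \cite{BD24} starts from a countable Markov partition. It obtains a harmonic function on the resulting shift from work of Sarig \cite{Sar01} if the shift is recurrent, and of Cyr \cite{Cyr10} if it is transient. This function is turned into measures on symbolic leaves, and these are projected to $M$. Holonomy invariance across the boundaries of the rectangles is then proved for a dense family of leaves, from which the measures are extended to all leaves.

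We keep one observation from that proof \cite[\S3.5]{BD24}: a stable arc meets two nearby holonomy related unstable arcs the same number of times, up to an error of two. There it serves to check a property of measures that come from the shift, whereas we use the counts to define the measures. Producing transverse measures by counting intersections is classical. See Plante \cite{Pla75} and, for Anosov diffeomorphisms of closed manifolds, Hiraide \cite{Hir01}. The difficulty of carrying this over to open surfaces is discussed in \cite[\S3.2]{BD24}.

Our other ingredients also have well-known sources. Working with functionals on functions supported in one leaf goes back to Margulis \cite{Mar70}. The weights in Lemma~\ref{lem:limit} are a form of Patterson's device for forcing a series to diverge at its critical exponent \cite{Pat76}, which Denker and Urba\'nski \cite{DU91} developed into a general construction of conformal measures. Related constructions were given by Thomsen \cite{Tho13} for local homeomorphisms of locally compact spaces and by Butler \cite{But25} for Anosov flows on closed manifolds. Finally, Lemma~\ref{lem:trivial} is proved by the standard argument for the density of periodic leaves; compare \cite[\S2.1]{BD24} and \cite[Lemma~2.1]{UY26}.

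\subsection{Outline of the Proof}

Fix a short stable arc $J$ through a periodic point. For a function $\phi\ge 0$ on an unstable leaf, let $N_n(\phi)$ be the sum of $\phi$ over $f^{-n}(J)$. In Section~\ref{sec:counts} we check that moving $\phi$ by $f$ shifts the sequence $(N_n(\phi))_n$, and that moving $\phi$ by a local holonomy changes it by a bounded amount. The sequence tends to infinity, and does so at most exponentially.

In Section~\ref{sec:measures} we apply to these sequences a generalized limit that ignores bounded errors and turns the shift into multiplication by $e^h$. It is normalized on one function $\phi_0$. The result has both of the required invariance properties, but it might be zero or infinite on other functions.

We rule this out after taking the limit, which spares us any estimate comparing different parts of $M$. The set where the limit is locally finite, and the set where it locally vanishes, are open and are invariant under both $f$ and holonomy. Density of periodic points forces each of them to be empty or all of $M$, and the value at $\phi_0$ decides which. The argument is the same whether $M$ is open or closed, and there is no division into recurrent and transient cases.

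\section{Intersection Counts for Non-Compact Anosov Diffeomorphisms}\label{sec:counts}

This section contains the geometric part of the proof. From now on, $f$ is as in Theorem~\ref{thm:main}.

\subsection{Basic Properties and Notation}\label{subsec:basic}

Besides the connectedness of $M$ and the density of periodic points, we use only the following three facts.

\begin{enumerate}
\item[(P1)] The stable and unstable leaves form two $f$-invariant continuous foliations, with $C^1$ leaves tangent to $E^s$ and $E^u$. Every point lies in a \emph{box}. This is an open set identified homeomorphically with $(-1,1)^2$ so that the horizontal segments are open arcs of unstable leaves and the vertical segments are open arcs of stable leaves.
\item[(P2)] There is $K\ge 1$ such that for every stable arc $J$, every unstable arc $I$, and every $n\ge0$,
\begin{gather*}
\len f^n(J)\le Ce^{-\lambda n}\len J,\\
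C^{-1}e^{\lambda n}\len I\le \len f^n(I)\le K^n\len I.
\end{gather*}
\item[(P3)] Unstable leaves are complete.
\end{enumerate}

Property (P1) is the usual local product structure of the foliations to which Theorem~\ref{thm:main} refers. As on a closed surface, it comes from the Hadamard--Perron theorem \cite[Thm.~6.2.8]{KH95}, applied along orbits in the uniform charts. Property (P2) follows by integrating the bounds on $df$, and (P3) is a hypothesis.

The horizontal and vertical segments of a box are its unstable and stable \emph{plaques}. A \emph{local holonomy} is the homeomorphism $\Gamma\colon P\to P'$ between two unstable plaques of a box that preserves the first coordinate. Near each point of its domain, any stable holonomy is a finite composition of local holonomies.

A \emph{test function} is a function $\phi\colon M\to[0,\infty)$ that vanishes outside one unstable leaf, and is continuous and compactly supported on that leaf. If $\phi$ is a test function, so are $\phi\circ f$ and $\phi\circ f^{-1}$. If $\Gamma\colon P\to P'$ is a local holonomy and $\phi$ is supported in $P'$, then $\phi\circ\Gamma$, extended by zero, is also a test function.

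\subsection{Invariant Saturated Sets are Trivial}

\begin{definition}
A set $U\subseteq M$ is \emph{saturated} if every local holonomy sends points of $U$ to points of $U$. It is \emph{$u$-open} if it meets each unstable leaf in an open subset of that leaf.
\end{definition}

\begin{lemma}\label{lem:trivial}
Suppose that $U$ is saturated and $u$-open, and that $f^k(U)=U$ for some $k\ge1$. Then $U=\varnothing$ or $U=M$.
\end{lemma}

\begin{proof}
The set $U$ meets each box in a set $A\times(-1,1)$ with $A$ open, so $U$ is open in $M$. As $M$ is connected, it suffices to show that $U$ is closed.

Let $x\in\overline U$ and let $B$ be a box containing $x$. The nonempty open set $U\cap B$ contains a periodic point $q$, say of period $\ell$. Let $y$ be the point of $B$ where the unstable plaque of $q$ meets the stable plaque of $x$. By (P2), $f^{-jk\ell}(y)\to q$ as $j\to\infty$, so $f^{-jk\ell}(y)\in U$ for some $j$. Hence $y\in U$ by invariance, and $x\in U$ by saturation.
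\end{proof}

\begin{cor}\label{cor:dense}
If $q$ is periodic, then $W^s(q)$ meets each unstable leaf in a dense subset of that leaf.
\end{cor}

\begin{proof}
Let $U$ consist of the points that have a neighborhood in their unstable leaf disjoint from $W^s(q)$. This set is $u$-open, saturated, and invariant under any power of $f$ fixing $q$. It does not contain $q$, so it is empty.
\end{proof}

\subsection{Counting Intersections with a Stable Arc}

Fix a periodic point $p$ and a box $B_0$ containing it. Let $J$ be a compact subarc of the stable plaque of $p$ in $B_0$, with $p$ in its interior. For a test function $\phi$ and $n\ge0$, put
\[
N_n(\phi)=\sum_{x\in f^{-n}(J)}\phi(x).
\]

\begin{prop}\label{prop:counts}
Let $\phi$ be a nonzero test function.
\begin{enumerate}
\item There is $C_\phi<\infty$ such that $N_n(\phi)\le C_\phi K^n$ for all $n$.
\item $N_n(\phi)\to\infty$ as $n\to\infty$.
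\item $N_n(\phi\circ f^{-1})=N_{n+1}(\phi)$ for all $n$.
\item If $\Gamma\colon P\to P'$ is a local holonomy and $\phi$ is supported in $P'$, then for all $n$,
\[
\abs{N_n(\phi\circ\Gamma)-N_n(\phi)}\le 2\max\phi.
\]
\end{enumerate}
\end{prop}

\begin{proof}
(1) Choose $\delta>0$ such that $B_0$ contains the $\delta$-neighborhood of $J$. An unstable arc of length less than $\delta$ that starts on $J$ stays in $B_0$. It therefore stays in one unstable plaque and does not meet $J$ again. So for every compact unstable arc $I$,
\[
\#\bigl(I\cap f^{-n}(J)\bigr)=\#\bigl(f^n(I)\cap J\bigr)\le 1+\delta^{-1}K^n\len I.
\]
Finitely many such arcs cover the support of $\phi$.

(2) Let $k$ be the period of $p$, and fix $0\le r<k$. By Corollary~\ref{cor:dense}, infinitely many points $x\in W^s(f^{-r}(p))$ satisfy $\phi(x)>\frac12\max\phi$. For each of them, $f^{r+jk}(x)$ converges to $p$ within $W^s(p)$, so $x\in f^{-(r+jk)}(J)$ for all large $j$. Thus $N_{r+jk}(\phi)\to\infty$ as $j\to\infty$, for each $r$.

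(3) This is immediate from the definition.

(4) Both sums involve only points of the box that defines $\Gamma$. Group these points by stable plaque. A stable plaque containing neither endpoint of the arc $f^{-n}(J)$ is either contained in that arc or disjoint from it, so it contributes equally to the two sums. There are at most two other stable plaques, and each contributes a number in $[0,\max\phi]$ to each sum.
\end{proof}

\section{Margulis Measures through Weighted Averages}\label{sec:measures}

We now average the counts over $n$ and pass to a limit. The averaging procedure involves no dynamics, so we describe it first for sequences of numbers.

\subsection{A Generalized Limit}

Let $\mc S$ be the set of sequences $b=(b_n)_{n\ge0}$ in $[0,\infty)$, and let $(\sigma b)_n=b_{n+1}$. We call a map $\Lambda\colon\mc S\to[0,\infty]$ \emph{linear} if it respects sums and multiplication by positive constants. A linear map is monotone, because $b\le b'$ implies $b'-b\in\mc S$.

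\begin{lemma}\label{lem:limit}
Suppose that $a\in\mc S$ tends to infinity and that
\[
h=\limsup_{n\to\infty}\frac1n\log a_n
\]
is finite. Then there is a linear map $\Lambda\colon\mc S\to[0,\infty]$ such that
\begin{enumerate}
\item $\Lambda(a)=1$,
\item $\Lambda(b)=\Lambda(b')$ whenever $b-b'$ is bounded,
\item $\Lambda(\sigma b)=e^h\Lambda(b)$ for all $b\in\mc S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Note that $h\ge0$. For an integer $j\ge1$ and a parameter $R_j\ge1$, set
\[
w_{j,n}=e^{-hn}\min\{e^{n/j},\,R_je^{-n/j}\},\qquad Z_j=\sum_{n\ge0}w_{j,n}a_n.
\]
By the definition of $h$, the sum $Z_j$ is finite for every value of $R_j$. As $R_j\to\infty$, it increases to $\sum_n e^{-(h-1/j)n}a_n=\infty$. We may therefore fix $R_j$ so that $j\le Z_j<\infty$. Choose a nonprincipal ultrafilter $\omega$ on the positive integers and define
\[
\Lambda_j(b)=\frac1{Z_j}\sum_{n\ge0}w_{j,n}b_n,\qquad \Lambda(b)=\lim_{j\to\omega}\Lambda_j(b).
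\]
The limit exists because $[0,\infty]$ is compact. Addition and multiplication by a positive constant are continuous on $[0,\infty]$, so $\Lambda$ is linear. Item (1) holds because $\Lambda_j(a)=1$ for every $j$.

Since $w_{j,n}/Z_j\le e^n/j$, the map $\Lambda$ vanishes on finitely supported sequences. If $c\in\mc S$ is bounded and $\eta>0$, then $c_n\le\eta a_n$ for all but finitely many $n$, and so $\Lambda(c)\le\eta$. Thus $\Lambda$ vanishes on bounded sequences. Item (2) follows from the inequalities $b\le b'+\abs{b-b'}$ and $b'\le b+\abs{b-b'}$.

For (3), we may assume by (2) that $b_0=0$. The formula for the weights gives
\[
e^{h-1/j}w_{j,n+1}\le w_{j,n}\le e^{h+1/j}w_{j,n+1}.
\]
Multiplying by $b_{n+1}/Z_j$ and summing over $n\ge0$, we get
\[
e^{h-1/j}\Lambda_j(b)\le\Lambda_j(\sigma b)\le e^{h+1/j}\Lambda_j(b).
\]
Now take the limit along $\omega$.
\end{proof}

\subsection{Construction of the Margulis Measures}

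Fix a nonzero test function $\phi_0$. By items (1) and (2) of Proposition~\ref{prop:counts}, Lemma~\ref{lem:limit} applies to $a_n=N_n(\phi_0)$. Let $h$ and $\Lambda$ be as in that lemma, and for every test function $\phi$ define
\[
m(\phi)=\Lambda\bigl((N_n(\phi))_{n\ge0}\bigr)\in[0,\infty].
\]
On the test functions of any one leaf, $m$ is additive, positively homogeneous, and monotone. We have $m(0)=0$ and $m(\phi_0)=1$. Items (3) and (4) of Proposition~\ref{prop:counts}, combined with Lemma~\ref{lem:limit}, give
\begin{align}
m(\phi\circ f^{-1})&=e^h\,m(\phi),\label{eq:conformal}\\
m(\phi\circ\Gamma)&=m(\phi),\label{eq:holonomy}
\end{align}
where in \eqref{eq:holonomy} the map $\Gamma\colon P\to P'$ is any local holonomy and $\phi$ is supported in $P'$.

\begin{prop}\label{prop:nondegenerate}
Every nonzero test function $\phi$ satisfies $0<m(\phi)<\infty$.
\end{prop}

\begin{proof}
Let $\mc F$ be either of the two families of test functions
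\[
\mc F_{\mathrm{fin}}=\{\psi: m(\psi)<\infty\},\qquad \mc F_0=\{\psi:m(\psi)=0\},
\]
and let $U$ be the set of points at which some member of $\mc F$ is positive. This set is $u$-open, and $f(U)=U$ by \eqref{eq:conformal}.

To see that $U$ is saturated, let $\Gamma\colon P\to P'$ be a local holonomy and let $x\in U\cap P$. Choose $\psi\in\mc F$ with $\psi(x)>0$. By monotonicity, we may multiply $\psi$ by a cutoff function and assume that it is supported in $P$. Then $\psi\circ\Gamma^{-1}$ belongs to $\mc F$ by \eqref{eq:holonomy}, and it is positive at $\Gamma(x)$.

By Lemma~\ref{lem:trivial}, $U=\varnothing$ or $U=M$. In the first case $\mc F=\{0\}$. In the second case $\mc F$ contains every test function $\phi$. Indeed, by compactness there are $\psi_1,\dots,\psi_r\in\mc F$, on the same leaf as $\phi$, whose sum is positive on the support of $\phi$, and then $\phi$ is bounded by a multiple of this sum.

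Since $m(\phi_0)=1$, the function $\phi_0$ belongs to $\mc F_{\mathrm{fin}}$ and not to $\mc F_0$. Hence $\mc F_{\mathrm{fin}}$ contains every test function and $\mc F_0=\{0\}$.
\end{proof}

It remains to pass from $m$ to measures and to examine a periodic leaf.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $W$ be an unstable leaf. Since $m$ is finite, it extends from the test functions on $W$ to a positive linear functional on $C_c(W)$. By the Riesz representation theorem, this functional is integration against a unique Radon measure on $W$. We take this measure to be $\mu^u_x$ for all $x\in W$.

Property (1) is the positivity in Proposition~\ref{prop:nondegenerate}. Radon measures are determined by the integrals of test functions, so \eqref{eq:holonomy} shows that local holonomies preserve the measures. Every stable holonomy is locally a composition of these, which gives (2). In the same way, \eqref{eq:conformal} shows that $\mu^u_{f(x)}(f(A))=e^h\mu^u_x(A)$ for all Borel sets $A\subseteq W^u(x)$, which is (3).

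Finally, let $W$ be a periodic unstable leaf, for instance $W^u(p)$, and let $\mu$ be its measure. By (P2), there is an iterate $g=f^k$, $k\ge1$, that maps $W$ onto itself, preserves its orientation, and at least doubles lengths in it. Thus $W$ is not a circle, and by (P3) it is isometric to $\R$. The contraction $g^{-1}$ has a fixed point in $W$, which we take as the origin. For $I=[0,1]$ we have $0<\mu(I)<\infty$ and $g(I)\supseteq[0,2]$. So by (1) and (3),
\[
e^{hk}\mu(I)=\mu(g(I))\ge\mu(I)+\mu((1,2))>\mu(I).
\]
This proves that $h>0$. Consequently
\[
\mu([0,\infty))\ge\mu(g^j(I))=e^{hkj}\mu(I)\longrightarrow\infty\qquad\text{as }j\to\infty,
\]
and likewise $\mu((-\infty,0])=\infty$. Every ray in $W$ differs from one of these two by a bounded interval, which has finite measure. This proves (4).
\end{proof}

\begin{remark}
The exponent $h$ is the smallest one for which the conclusion of Theorem~\ref{thm:main} holds, so it does not depend on $p$, $J$, or $\phi_0$. To see this, let $\nu$ be any system of measures as in the theorem, with exponent $h'>0$. By (1) and (2), there is $c>0$ such that every unstable plaque of $B_0$ has $\nu$-measure at least $c$. If $I$ is a compact unstable arc, the points of $f^n(I)\cap J$ lie in distinct unstable plaques of $B_0$, and all but at most two of these plaques are contained in $f^n(I)$. Hence $\#(f^n(I)\cap J)\le 2+c^{-1}e^{h'n}\nu(I)$. It follows that $N_n(\phi_0)=O(e^{h'n})$, and so $h\le h'$.
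\end{remark}

\end{document}
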